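\documentclass[11pt, a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\dH}{d_\mathrm{H}}
\newcommand{\dm}{d_\mathrm{m}}
\newcommand{\dM}{d_\mathrm{M}}
\newcommand{\AH}{A_\mathrm{H}}
\newcommand{\Am}{A_\mathrm{m}}
\newcommand{\AM}{A_\mathrm{M}}

\title{Fixed points of Boolean networks, difference digraphs,\\ and a short proof of the Gadouleau--Richard--Riis bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gadouleau, Richard and Riis showed that the maximum number of fixed points of a network on a signed digraph is the independence number of its guessing graph, and they bounded this number in terms of in-degrees and of error-correcting codes. We give a short, self-contained proof of these results. We first obtain the edges and the independent sets of the guessing graph from a single construction. We then derive both in-degree bounds from one moment computation, without typical states or tail estimates. This also sharpens the second bound and removes its hypothesis. We finally show that the leading term of that bound can be doubled.
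\end{abstract}

\section{Introduction} \label{sec:intro}

A network of $n$ automata over a finite alphabet $A$ is a map $f : A^n \to A^n$; it is Boolean when $A = \{0,1\}$. Its signed interaction graph records which variables each component of $f$ reads, and whether it increases or decreases with them. In models of gene regulation this graph is often the only reliable information, and one asks how many stable states, that is, fixed points, it allows.

Upper bounds come from cycles. Aracena \cite{Ara08} proved that two distinct fixed points of a Boolean network disagree on every vertex of some positive cycle; short proofs appear in \cite{Ric15, Ric18}. Lower bounds in terms of in-degrees come from network coding. For unsigned digraphs, Gadouleau and Riis \cite{GR11} expressed the maximum number of fixed points as the independence number of the so-called guessing graph (see \cite{Gad18} for a survey).

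Gadouleau, Richard and Riis \cite{GRR15} carried this approach over to signed digraphs. Their main result is spread over five theorems: the identity with the independence number (Theorem 1), two lower bounds from in-degrees (Theorems 2 and 3), and upper and lower bounds from codes (Theorems 4 and 5). Most of the work lies in the first three. Theorem 1 uses two constructions of networks, one for pairs of states and one for larger sets. Theorem 2 counts the edges of the guessing graph and applies Tur\'an's theorem. Theorem 3 selects a set of typical states, shows by Hoeffding's inequality that it is large, bounds the degrees in it, and applies Tur\'an's theorem again. We know of no simpler treatment of these three theorems in the later literature.

In this paper, we prove all five theorems from the definitions, numbering them as in the arXiv version of \cite{GRR15}. There are two simplifications. Firstly, one construction suffices: a set of states can be fixed exactly when none of its \emph{difference digraphs} has a source (Lemma \ref{lem:source}). Secondly, and mainly, Theorems \ref{th:first} and \ref{th:second} are the same inequality at two values of a parameter (Lemma \ref{lem:moment}), and this inequality needs only a random ordering and convexity. Theorems \ref{th:upper} and \ref{th:lower} follow from Lemma \ref{lem:source} in a few lines each; for these two we shorten the known arguments and claim no new idea.

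The tools are not ours. The network in Lemma \ref{lem:source} is the classical least monotone extension of a partial function, and it is essentially the order dual of the second construction in \cite{GRR15}. In the Boolean case, the difference digraph and its lack of sources for two fixed points appear in Richard's proof \cite{Ric15} of Aracena's theorem. The random ordering is the proof in \cite{AS} of the Caro--Wei bound \cite{Car79, Wei81}, whose use for codes is discussed in \cite{CK14}. Raising a union bound to a fractional power is Gallager's device \cite{Gal65}, and the estimate of $\cosh$ that we use is familiar from the proof of Hoeffding's inequality \cite{Hoe63}.

Section \ref{sec:guessing} describes the guessing graph and proves Theorems \ref{th:alpha} to \ref{th:second}. Section \ref{sec:codes} proves Theorems \ref{th:upper} and \ref{th:lower}. Section \ref{sec:comparison}, which is not needed for these proofs, compares the lower bounds with a stronger one.

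\section{Guessing graph and difference digraphs} \label{sec:guessing}

\subsection{Signed digraphs and their networks}

Let $n \ge 1$ and $s \ge 2$, and write $[a] = \{0, \dots, a-1\}$. Throughout, $D$ is a {\bf signed digraph} on $[n]$: loops are allowed, and every arc $(j,i)$ carries a sign $\lambda(j,i) \in \{-1,0,1\}$. We call $D$ {\bf positive} if all signs are $1$ and {\bf negative} if all are $-1$. The in-neighbourhood $N(i)$ splits by sign into $N^-(i)$, $N^0(i)$, $N^+(i)$, of sizes $d_i^-$, $d_i^0$, $d_i^+$. We put $d_i^\pm = d_i^+ + d_i^-$ and
\[
	\delta = \min_i |N(i)|, \qquad \delta^0 = \min_i d_i^0, \qquad \delta^\pm = \min_i d_i^\pm.
\]
A {\bf source} of a digraph is a vertex that no arc enters. A directed cycle is {\bf non-negative} if the product of its signs is at least $0$. We write $\gamma^+$ for the length of a shortest such cycle, with $\gamma^+ = \infty$ if there is none.

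The set $F(D,s)$ of {\bf networks on $D$} consists of the maps $f : [s]^n \to [s]^n$ such that each $f_i$ depends only on the variables in $N(i)$, is non-decreasing in those in $N^+(i)$, and is non-increasing in those in $N^-(i)$. Writing $\Fix(f)$ for the set of fixed points of $f$, the {\bf guessing number} is
\[
	g(D,s) = \log_s \max_{f \in F(D,s)} |\Fix(f)|.
\]
Constant maps show that $g(D,s) \ge 0$.

Following \cite{GRR15}, define a preorder on states by writing $x \le_i y$ if $x_j = y_j$ on $N^0(i)$, $x_j \le y_j$ on $N^+(i)$, and $x_j \ge y_j$ on $N^-(i)$. Then $f \in F(D,s)$ if and only if
\begin{equation} \label{eq:monotone}
	x \le_i y \ \Rightarrow\ f_i(x) \le f_i(y) \qquad \text{for all } i \in [n] \text{ and } x,y \in [s]^n.
\end{equation}
Indeed, the definition of $F(D,s)$ is \eqref{eq:monotone} for states that differ in one coordinate, and the general case follows by changing $x$ into $y$ one coordinate at a time.

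\subsection{Definition and general criterion}

The {\bf guessing graph} $\G(D,s)$ has vertex set $[s]^n$, two distinct states being adjacent if no network on $D$ fixes both. We write $\alpha$ for the independence number of a graph.

\begin{definition}[Difference digraph]
For $x,y \in [s]^n$, the digraph $D_{xy} = D_{yx}$ has vertex set $\{i : x_i \ne y_i\}$. Its arcs are the arcs $(j,i)$ of $D$ within this set that satisfy
\begin{equation} \label{eq:arc}
	\lambda(j,i)\,(x_j - y_j)(x_i - y_i) \ge 0.
\end{equation}
\end{definition}

\begin{lemma} \label{lem:source}
Some network on $D$ fixes every state of $Z \subseteq [s]^n$ if and only if $D_{xy}$ has no source for all $x,y \in Z$.
\end{lemma}

\begin{proof}
When $x_i > y_i$, condition \eqref{eq:arc} shows that $i$ is a source of $D_{xy}$ exactly when $x \le_i y$. Thus the absence of sources means that
\begin{equation} \label{eq:Z}
	x \le_i y \ \Rightarrow\ x_i \le y_i \qquad \text{for all } i \in [n] \text{ and } x,y \in Z.
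\end{equation}
This is necessary by \eqref{eq:monotone}. Conversely, the map given by
\[
	f_i(y) = \max \{ x_i : x \in Z,\ x \le_i y \}, \qquad \text{where } \max \emptyset = 0,
\]
satisfies \eqref{eq:monotone} because $\le_i$ is transitive. If \eqref{eq:Z} holds and $y \in Z$, then each maximum is attained at $x = y$, so $f(y) = y$.
\end{proof}

\begin{theorem} \label{th:alpha}
Two states $x,y$ are adjacent in $\G(D,s)$ if and only if $D_{xy}$ has a source. A set of states is independent if and only if it is contained in $\Fix(f)$ for some $f \in F(D,s)$. Hence
\[
	g(D,s) = \log_s \alpha(\G(D,s)).
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:source} first to $Z = \{x,y\}$ and then to an arbitrary set $Z$.
\end{proof}

\subsection{Bounds on the number of fixed points based on in-degrees}

Order the vertices of a graph $G$ uniformly at random and keep those that precede all their neighbours. The kept vertices form an independent set, and taking its expected size gives the Caro--Wei bound
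\begin{equation} \label{eq:CW}
	\alpha(G) \ge \sum_x \frac{1}{1 + \deg x}.
\end{equation}

We apply this to $\G(D,2)$. For $x \in [2]^n$ with complement $\bar{x}$, let $D_x = D_{x \bar{x}}$ and let $w_i(x)$ be the in-degree of $i$ in $D_x$. For any $y \in [2]^n$, the digraph $D_{xy}$ is the subgraph of $D_x$ induced by $\{i : x_i \ne y_i\}$. By Theorem \ref{th:alpha}, $\deg x$ is therefore the number of induced subgraphs of $D_x$ that have a source.

For $0 < \rho \le 1$, define $c_\rho > 0$ by $2^{-\rho c_\rho} = (1 + 2^{-\rho})/2$. In particular, $c_1 = \log_2 \frac{4}{3}$.

\begin{lemma} \label{lem:moment}
If $n \ge 2$ and $0 < \rho \le 1$, then
\[
	g(D,2) \ge \min_i \left\{ d_i^0 + c_\rho (d_i^\pm - 1) \right\} + c_1 - \frac{\log_2 n}{\rho}.
\]
\end{lemma}

\begin{proof}
Exactly $q_i = 2^{n - w_i(x)}$ subsets of $[n]$ contain no in-neighbour of $i$ in $D_x$. They are closed under removing $i$, so at most half of them contain $i$, and these are the ones in which $i$ is a source. Since $n \ge 2$, and $\lfloor q/2 \rfloor + 1/2 \le 3q/4$ for every integer $q \ge 1$,
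\[
	p(x) := \frac{1 + \deg x}{2^n} \le \frac{1}{2^n} \sum_i \left( \left\lfloor \frac{q_i}{2} \right\rfloor + \frac{1}{2} \right) \le \frac{3}{4} \sum_i 2^{-w_i(x)}.
\]
Now choose $x$ uniformly at random. Arcs of sign $0$ always belong to $D_x$. Apart from a possible loop, the other arcs entering $i$ belong to $D_x$ independently with probability $1/2$, as one sees by conditioning on $x_i$. Hence $\E[2^{-\rho w_i}] \le 2^{-\rho (d_i^0 + c_\rho (d_i^\pm - 1))}$. By \eqref{eq:CW}, the convexity of $u \mapsto u^{-\rho}$ and the subadditivity of $u \mapsto u^\rho$,
\[
	2^{-\rho\, g(D,2)} \le \big( \E[1/p] \big)^{-\rho} \le \E[p^\rho]
	\le \left( \frac{3}{4} \right)^{\rho} \sum_i 2^{-\rho (d_i^0 + c_\rho (d_i^\pm - 1))}.
\]
Bound the sum by $n$ times its largest term and take logarithms.
\end{proof}

\begin{theorem} \label{th:first}
If $n \ge 2$, then
\[
	g(D,2) \ge \delta^0 + \left( \log_2 \frac{4}{3} \right) \delta^\pm - \log_2 n.
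\]
\end{theorem}

\begin{proof}
Take $\rho = 1$ in Lemma \ref{lem:moment}.
\end{proof}

The case $n = 1$ is not excluded in \cite{GRR15}, and it is settled by inspection. The bound holds if there is no arc ($g = 0$) or a non-negative loop ($g = 1$). It is false for a negative loop ($g = 0$ and $\delta^\pm = 1$).

\begin{theorem} \label{th:second}
Every signed digraph $D$ satisfies
\[
	g(D,2) \ge \frac{\delta}{2} - \sqrt{\frac{\delta \ln n}{2}} - \log_2 n - \frac{1}{2}.
\]
\end{theorem}

\begin{proof}
We may assume $n \ge 2$ and $\delta \ge 1$, since otherwise the right-hand side is at most $0$. Put $t = \rho \ln 2$, so that $c_\rho = \frac{1}{2} - \frac{1}{t} \ln \cosh \frac{t}{2}$. Comparing power series gives $1 \le \cosh u \le e^{u^2/2}$, whence $\frac{1}{2} - \frac{t}{8} \le c_\rho \le \frac{1}{2}$. Lemma \ref{lem:moment} then yields
\[
	g(D,2) \ge \frac{\delta}{2} - \frac{\delta t}{8} - \frac{\ln n}{t} - \frac{1}{2} \qquad \text{for } 0 < t \le \ln 2.
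\]
Take $t = \min\{ \ln 2, \sqrt{8 (\ln n) / \delta} \}$. Then $\delta t/8 \le \sqrt{\delta (\ln n)/8}$ and $(\ln n)/t \le \log_2 n + \sqrt{\delta (\ln n)/8}$.
\end{proof}

This implies Theorem 3 of \cite{GRR15}, which assumes $\delta \ge \frac{1}{2} \ln (4n)$ and gives the smaller bound $\delta/2 - \sqrt{\delta \ln(4n)/2} - \log_2 n - 1$.

\section{Error-correcting codes and difference digraphs} \label{sec:codes}

\subsection{Distances and codes}

For $x,y \in [s]^n$, let $L(x,y)$ count the positions $j$ with $x_j < y_j$. The Hamming distance $\dH(x,y)$, the Max-distance $\dM(x,y)$ and the min-distance $\dm(x,y)$ are respectively the sum, the maximum and the minimum of $L(x,y)$ and $L(y,x)$. We write $\AH(n,d,s)$, $\AM(n,d,s)$ and $\Am(n,d,s)$ for the largest size of a subset of $[s]^n$ whose distinct elements are at least $d$ apart in the corresponding distance. The quantity $\AH(n,d,w,2)$ is defined like $\AH(n,d,2)$, using only words with exactly $w$ ones.

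\subsection{Bounds on the guessing number based on codes}

\begin{theorem} \label{th:upper}
Any two distinct fixed points $x,y$ of a network in $F(D,s)$ satisfy $\dH(x,y) \ge \gamma^+$. Moreover,
\begin{align*}
	g(D,s) &\le \log_s \AH(n, \gamma^+, s) && \text{for every } D,\\
	g(D,s) &\le \log_s \AM(n, \gamma^+, s) && \text{if $D$ is positive},\\
	g(D,s) &\le \log_s \Am(n, \gamma^+/2, s) && \text{if $D$ is negative}.
\end{align*}
\end{theorem}

\begin{proof}
The digraph $D_{xy}$ is non-empty and has no source, so it contains a cycle $C$. Multiplying \eqref{eq:arc} over the arcs of $C$ squares every factor $x_i - y_i$. Thus $C$ is non-negative, and $\dH(x,y) \ge |C| \ge \gamma^+$. If $D$ is positive, then by \eqref{eq:arc} the sign of $x_i - y_i$ is constant along $C$, so $\dM(x,y) \ge \gamma^+$. If $D$ is negative, this sign alternates, so $\dm(x,y) \ge \gamma^+/2$.
\end{proof}

\begin{theorem} \label{th:lower}
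Let
\[
	\phi = \max_i \min \left\{ \frac{n - d_i^0 + 1}{2},\ n - d_i^0 - d_i^- + 1,\ n - d_i^0 - d_i^+ + 1 \right\}.
\]
If $\dm(x,y) \ge \phi$ for all distinct $x,y \in Z \subseteq [s]^n$, then $Z \subseteq \Fix(f)$ for some $f \in F(D,s)$. Hence $g(D,s) \ge \log_s \Am(n, \phi, s)$, and
\[
	g(D,2) \ge \log_2 \Am(n, \phi, 2) \ge \log_2 \AH(n, 2\phi, \lfloor n/2 \rfloor, 2).
\]
\end{theorem}

\begin{proof}
If $x \le_i y$, then by definition
\[
	2 \dm(x,y) \le \dH(x,y) \le n - d_i^0, \qquad L(x,y) \le n - d_i^0 - d_i^-, \qquad L(y,x) \le n - d_i^0 - d_i^+,
\]
so $\dm(x,y) < \phi$. For $x,y \in Z$ this forces $x = y$. Thus \eqref{eq:Z} holds and Lemma \ref{lem:source} applies. For the last inequality, binary words with equally many ones satisfy $L(x,y) = L(y,x)$, and so $\dH(x,y) = 2 \dm(x,y)$.
\end{proof}

\section{Comparison between lower bounds} \label{sec:comparison}

The five theorems are now proved. For sequences of positive digraphs with $\delta/n \to \bar{\delta}$ and $g(D,2)/n \to \bar{g}$, Section 5 of \cite{GRR15} deduces from them the competing bounds $\bar{g} \ge \bar{\delta}/2$ and, when $\bar{\delta} \ge 3/4$, $\bar{g} \ge 1 - H(2(1 - \bar{\delta}))$. Here $H$ is the binary entropy function.

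Both can be replaced by $\bar{g} \ge \bar{\delta}$, whatever the signs. The typical states of \cite{GRR15}, which Theorem \ref{th:second} does not need, give this once they are used at \emph{both} ends of an edge. We quote two standard estimates, for $0 < \eta \le 1/2$. A binomial variable with parameters $\delta$ and $1/2$ is below $(1 - \eta)\delta/2$ with probability at most $e^{-\eta^2 \delta/2}$ \cite{Hoe63}, and $\sum_{k \le \eta \delta} \binom{\delta}{k} \le 2^{\delta H(\eta)}$ \cite[Chapter 10]{MS77}.

\begin{proposition} \label{prop:delta}
If $D$ has no loops and $\delta \ge 8 \ln(2n)$, then
\[
	g(D,2) \ge \delta \big( 1 - H(\eta) \big) - \log_2 n - 1, \qquad \text{where } \eta = \sqrt{\frac{2 \ln (2n)}{\delta}}.
\]
\end{proposition}

\begin{proof}
Delete arcs until every in-degree is $\delta$, and change every sign $0$ into $1$; this can only shrink $F(D,2)$. For uniform $x$, each $w_i(x)$ is now binomial with parameters $\delta$ and $1/2$. Since $e^{-\eta^2 \delta/2} = 1/(2n)$, the set $T$ of states with $w_i(x) \ge (1 - \eta)\delta/2$ for all $i$ has size at least $2^{n-1}$.

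Let $x,y \in T$, let $i$ be a source of $D_{xy}$, and let $j \in N(i)$. If $x_j \ne y_j$, then the arc $(j,i)$ is in neither $D_x$ nor $D_y$, because $D_{xy}$ is an induced subgraph of both. If $x_j = y_j$, then it is in exactly one of them, because $x_i \ne y_i$. So $x$ and $y$ agree in $w_i(x) + w_i(y) \ge (1 - \eta)\delta$ positions of $N(i)$. Consequently, $x$ and its neighbours in $T$ number at most $n 2^{n - \delta} 2^{\delta H(\eta)}$. Apply \eqref{eq:CW} to the subgraph of $\G(D,2)$ induced by $T$.
\end{proof}

Deleting loops lowers $\delta$ by at most one. Therefore $g(D,2) \ge (1 - o(1))\delta$ for all signed digraphs as $\delta / \log n \to \infty$. The coefficient $1$ is optimal. Indeed, fix a set $S$ of $\delta + 1$ vertices and let $N(i) = S \setminus \{i\}$ for every $i$. A fixed point is then determined by its values on $S$, so $g(D,2) \le \delta + 1$.

When all signs are $0$, Theorem \ref{th:first} has the much smaller error term $\log_2 n$. We do not know whether signs really cost more.

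\begin{question}
Is there a constant $K$ such that $g(D,2) \ge \delta - K \log_2 n$ for every signed digraph on $n \ge 2$ vertices?
\end{question}

\end{document}
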